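# Estimating the minimum effect: exact asymptotic risk and unknown variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the common mean θ of the clean observations in a Gaussian sample of size $n$, of which at most $k$ are shifted upwards. For known noise level σ, Carpentier, Delattre, Roquain and Verzelen found the minimax risk up to constant factors. We strengthen their theorem in two ways. First, we give an asymptotic equivalent of the risk whenever $k/\sqrt n\to\infty$ and $n-k=n^{1-o(1)}$. Its constant is the value of an obstacle problem for subharmonic functions and lies between 1.80 and 2.36. Second, we prove that their rate remains attainable for every $k$ when σ is unknown, and we find the minimax rate for σ. For a fixed proportion of outliers, the latter is $\log^{-3}n$, whereas earlier results give $\log^{-1}n$. One estimator attains both rates without knowing $k$, provided $n-k\ge n^{1-c_0}$.

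## 1 Introduction

In many experiments a perturbation can raise a measurement above its baseline but cannot lower it. The baseline is then identifiable even if most measurements are perturbed. Carpentier, Delattre, Roquain and Verzelen [5] introduced a Gaussian model for this situation. They determined the order of the minimax risk when the noise level is known. This paper determines the risk to first order, and then removes the assumption on the noise level.

### 1.1 Model and objectives

In the one-sided Gaussian contamination model (gOSC) of [5], one observes
$$Y_i=\theta+\mu_i+\sigma\xi_i,\qquad 1\le i\le n,$$
where $n\ge2$ and the $\xi_i$ are independent standard normal variables. The vector μ lies in the set $\mathcal M_k$ of vectors of $\mathbb R_+^n$ with at most $k$ nonzero entries, where $1\le k\le n-1$. The parameter θ is called the minimum effect. We have two objectives.

- *Objective 1: exact asymptotics.* For $\sigma=1$, find an equivalent of
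$$\mathcal R[k,n]=\inf_{\hat\theta}\sup_{\theta\in\mathbb R,\ \mu\in\mathcal M_k}\mathbb E|\hat\theta-\theta|.$$
- *Objective 2: unknown variance.* With suprema over $\theta\in\mathbb R$, $\sigma>0$ and $\mu\in\mathcal M_k$, find the order of
$$\mathcal R_\theta[k,n]=\inf_{\hat\theta}\sup\mathbb E\frac{|\hat\theta-\theta|}{\sigma},\qquad \mathcal R_\sigma[k,n]=\inf_{\hat\sigma}\sup\mathbb E\frac{|\hat\sigma-\sigma|}{\sigma}.$$

### 1.2 Optimal estimation of the minimum effect

Put $L=\log\frac n{n-k}$, $\Lambda=\log(e+k^2/n)$ and
$$\rho_\theta=\frac1{\sqrt n}+\frac{L+L^2}{\Lambda^{3/2}},\qquad \rho_\sigma=\frac1{\sqrt n}+\frac{L+L^3}{\Lambda^{3}}.$$
In this notation, the main theorem of [5, Section 2] is $\mathcal R[k,n]\asymp\rho_\theta$. Our results are as follows.

**Theorem 1.1.**

(i) *Let $k=k_n$ satisfy*
$$k/\sqrt n\to\infty\quad\text{and}\quad L=o(\log n).\tag{H}$$
*Then, with κ the function defined in (2.1),*
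$$\mathcal R[k,n]\sim\frac{2}{\kappa(b_n)^2}\cdot\frac{\operatorname{artanh}^2\sqrt{k/n}}{\log^{3/2}(k^2/n)},\qquad b_n=\frac{\log k}{\log(k^2/n)}.$$
*Moreover, $(3\pi)^{3/2}/16\le 2/\kappa(b)^2\le 3\pi/4$ for all $b\ge1$.*

(ii) *Uniformly over $1\le k\le n-1$, we have $\mathcal R_\theta[k,n]\asymp\rho_\theta$ and $\mathcal R_\sigma[k,n]\asymp\rho_\sigma$.*

For unknown σ, the bounds of [5, Section 4] come from a larger model in which the outliers need not be Gaussian. Table 1 compares them with part (ii).

| | $k\le2\sqrt n$ | $2\sqrt n\le k\le n/2$ | $n/2\le k\le n-1$ |
|---|---|---|---|
| $\mathcal R_\theta$, upper bound of [5] | $n^{-1/2}$ | $(k/n)\Lambda^{-1/2}$ | $L\log^{-1/2}n$ |
| $\mathcal R_\theta$, minimax rate | $n^{-1/2}$ | $(k/n)\Lambda^{-3/2}$ | $L^2\log^{-3/2}n$ |
| $\mathcal R_\sigma$, upper bound of [5] | $n^{-1/2}$ | $(k/n)\Lambda^{-1}$ | $L\log^{-1}n$ |
| $\mathcal R_\sigma$, minimax rate | $n^{-1/2}$ | $(k/n)\Lambda^{-3}$ | $L^3\log^{-3}n$ |

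*Table 1. Risks with unknown variance, up to numerical constants.*

The closest later work is by Kotekal and Gao [10], who follow Cai and Jin [3] in allowing shifts of both signs. For $\sqrt n\le k\le n/4$, their minimax rates are $(k/n)\Lambda^{-1/2}$ for θ and $(k/n)\Lambda^{-1}$ for σ. The sign constraint therefore gains a factor Λ for the location and $\Lambda^2$ for the scale. The two-sided model has since been studied for non-Gaussian noise [6] and for confidence intervals [15]. We know of no earlier sharp constant in gOSC, nor of optimal rates there for unknown σ.

We have no closed form for κ. We also do not determine the constant outside (H), or when σ is unknown.

**Exact asymptotics: technical aspects and connection to functional estimation.** The estimator of [5] inverts tests built on $T_q(2e^{-\lambda x}-1)$, where $T_q$ is a Chebyshev polynomial. We keep this scheme, but replace $2e^{-x}-1$ by a nearly extremal entire function. That function is obtained by the standard cut-off and $\bar\partial$-correction method [8]. Composing one fixed function with $T_q$ is in the spirit of Totik's polynomial inverse images [14].

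The lower bound uses the duality between two-point bounds and linear statistics [7, 9, 12]; complex analysis enters in a related way in [12]. For a different non-smooth functional, Cai and Low [4] expressed a sharp constant through an extremal problem of approximation theory.

**Unknown variance: technical aspects and connection to minimum distance estimation.** We fit θ and σ jointly by a penalized version of Wolfowitz's method [16]. The main step is a stability inequality, in which Chebyshev test functions at two spatial scales separate a change of location from a change of variance. The lower bound uses moment matching, as in [11, 4, 5].

### 1.3 Notation

We write $\epsilon=k/n$ and $r=k/(n-k)$. The variable $Z$ is standard normal, with density φ. For $z=x+iy\in\mathbb C$, $d(z)$ is the distance from $z$ to $\mathbb R_+$. Constants $c,C$ may change from line to line. They are numerical unless stated otherwise, as are the constants in $\lesssim$ and $\asymp$.

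For $\beta\in(0,1)$, put $\ell(\beta)=\log\frac1{1-\beta}$. Let $\mathcal P_\beta$ be the set of triples $(\theta,\sigma,G)$ in which $\sigma>0$ and $G$ is a probability measure on $[\theta,\infty)$ with $G(\{\theta\})\ge1-\beta$. The *marginal* of such a triple is $G*\mathcal N(0,\sigma^2)$.

## 2 Estimation of θ with known variance

In this section $\sigma=1$ and (H) holds. Put $A=\log(k^2/n)$ and $B=\log k$, so that $b_n=B/A\ge1$. Condition (H) gives $A\to\infty$ and $L=o(A)$.

### 2.1 The constant

Define the obstacle
$$\psi_{A,B}(z)=\tfrac12\min\{A+|z|^2,\ B+d(z)^2\}.$$
For $b\ge1$, let $\mathcal U_b$ be the set of subharmonic functions $u$ on $\mathbb C$ such that $u\le\psi_{1,b}$ everywhere and $u\le0$ on $\mathbb R_+$. Set
$$\kappa(b)=\sup_{u\in\mathcal U_b}\ \limsup_{t\downarrow0}\frac{u(-t)}{\sqrt t}.\tag{2.1}$$
Informally, $u$ is the rescaled log-modulus of a test function. The two terms of the obstacle limit the variance contributed by the clean and by the contaminated observations.

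**Proposition 2.1.** *The function κ is nondecreasing and continuous, and*
$$\frac8{3\pi}\le\kappa(b)^2\le\frac{32}{(3\pi)^{3/2}}.$$

The proof is in Section C.3. From now on, let
$$\alpha=\operatorname{artanh}\sqrt\epsilon,\qquad K=\kappa(b_n)A^{3/4},\qquad t_n=4\alpha^2/K^2.$$
Then $\sinh^2\alpha=r$, $\alpha=o(A)$ and $t_n\asymp\rho_\theta=o(\sqrt A)$. Theorem 1.1(i) states that $\mathcal R[k,n]\sim t_n/2$.

### 2.2 Lower bound

**Theorem 2.2.** *Under (H), $\mathcal R[k,n]\ge(1-o(1))\,t_n/2$.*

The proof is in Section A.2. The bound takes the following form in the two main regimes.

- If $k\sim n^\gamma$ with $\gamma\in(1/2,1)$, then
$$\frac{t_n}2\sim\frac{2}{\kappa(\gamma/(2\gamma-1))^2(2\gamma-1)^{3/2}}\cdot\frac{k}{n\log^{3/2}n}.$$
- If $k/n\to\epsilon_0\in(0,1)$, then
$$\frac{t_n}2\sim\frac1{2\kappa(1)^2\log^{3/2}n}\,\log^2\frac{1+\sqrt{\epsilon_0}}{1-\sqrt{\epsilon_0}}.$$

### 2.3 Upper bound

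The estimator is built from the following function, constructed in Section B.3.

**Proposition 2.3.** *Let $b\ge1$ and $\eta\in(0,1)$. There are $N>0$ and an entire function $g$, real on $\mathbb R$, such that $g(0)=1$, $|g|\le1$ on $\mathbb R_+$, and*
$$\log(1+2|g|)\le N\psi_{1,b}\ \text{ on }\mathbb C,\qquad -2g'(0)>(1-\eta)^2N^2\kappa(b)^2.$$

Fix $b\ge1$, $\eta\in(0,1/2)$ and $M\ge2$. With $q=\lfloor(1-\eta)A/(2N)\rfloor$, define
$$f(z)=T_q\big(g(z/\sqrt A)\big)^2,\qquad h(s)=\mathbb Ef(s+iZ),\qquad \hat S(a)=\frac1n\sum_{i=1}^nh(Y_i-a).$$
Let $t=(1-\eta)^{-10}t_n$, and let $\hat\theta_{\rm ad}$ be the estimator of Section 3.2. Let $\hat a$ be the smallest $a\in\eta t\mathbb Z$ such that
$$|a-\hat\theta_{\rm ad}|\le2Mt\quad\text{and}\quad\hat S(a)>1+\eta\epsilon.$$
If there is none, put $\hat a=\hat\theta_{\rm ad}$. The estimator is $\hat\theta=\hat a-t/2$.

**Theorem 2.4.** *Assume (H). Assume also that $b\le b_n$ and $\kappa(b)\ge(1-\eta)\kappa(b_n)$ for all large $n$. Then*
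$$\sup_{\theta\in\mathbb R,\ \mu\in\mathcal M_k}\mathbb E|\hat\theta-\theta|\le\Big(\frac12+\eta+\frac CM+o(1)\Big)t.$$

The proof is in Section B.4. By Proposition 2.1, a suitable $b$ exists along every subsequence on which $b_n$ converges in $[1,\infty]$. Letting $M\to\infty$ and $\eta\to0$ gives $\mathcal R[k,n]\le(1+o(1))t_n/2$. With Theorem 2.2, this proves Theorem 1.1(i).

## 3 Unknown variance

### 3.1 Lower bound

Since $\mathcal R_\theta\ge\mathcal R$, the bound $\mathcal R\gtrsim\rho_\theta$ of [5, Theorem 2.1] also applies to $\mathcal R_\theta$. For the scale we prove the following in Section A.3.

**Theorem 3.1.** *For all $1\le k\le n-1$, $\mathcal R_\sigma[k,n]\gtrsim\rho_\sigma$. This holds even if θ is known.*

### 3.2 Upper bound and adaptive estimation

The next inequality is deterministic. It is proved in Section B.1.

**Proposition 3.2.** *There is a numerical constant $C_0$ with the following property. Let $\beta\in(0,1)$, $\ell=\ell(\beta)$, and let $m\ge C_0(1+\ell)$ be an even integer. Let $(\theta_j,\sigma_j,G_j)\in\mathcal P_\beta$, $j=0,1$, have marginals at Kolmogorov distance at most $\beta e^{-5m}$. Then*
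$$\frac{|\theta_0-\theta_1|}{\sigma_0\wedge\sigma_1}\lesssim\frac{\ell+\ell^2}{m^{3/2}},\qquad \frac{|\sigma_0-\sigma_1|}{\sigma_0\wedge\sigma_1}\lesssim\frac{\ell+\ell^3}{m^3}.$$

Let $F_n$ be the empirical distribution function, and let $F_{\sigma,G}$ be that of $G*\mathcal N(0,\sigma^2)$. Choose $(\tilde\beta,\tilde\theta,\tilde\sigma,\tilde G)$ to minimize, up to an additive error of 1,
$$\sqrt n\,\|F_n-F_{\sigma,G}\|_\infty+\log\frac{\sqrt n\,\beta}{1-\beta}\quad\text{over }\beta\in[n^{-1/2},1),\ (\theta,\sigma,G)\in\mathcal P_\beta.$$
A measurable choice exists, because a countable set of parameters gives the same infimum.

A truncation takes care of rare events. Let $D=Y_{(2)}-Y_{(1)}$ be the gap between the two smallest observations. Put $\hat\sigma_{\rm ad}=\tilde\sigma\wedge n^6D$, and let $\hat\theta_{\rm ad}$ be the projection of $\tilde\theta$ on $[Y_{(1)}-n^7D,\ Y_{(1)}+n^7D]$. Neither estimator uses $k$ or σ.

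**Theorem 3.3.** *There are numerical constants $c_0>0$ and $n_0$ such that, for $n\ge n_0$, $k\le n-n^{1-c_0}$, $\mu\in\mathcal M_k$ and all θ, σ,*
$$\mathbb E(\hat\theta_{\rm ad}-\theta)^2\lesssim\sigma^2\rho_\theta^2,\qquad \mathbb E(\hat\sigma_{\rm ad}-\sigma)^2\lesssim\sigma^2\rho_\sigma^2.$$

The proof is in Section B.2. If $k>n-n^{1-c_0}$ or $n<n_0$, then $\rho_\theta\asymp\sqrt{\log n}$ and $\rho_\sigma\asymp1$. The estimators $Y_{(1)}$ and $0$ attain these rates, since $|Y_{(1)}-\theta|\le\sigma\max_i|\xi_i|$. This completes the proof of Theorem 1.1(ii).

**Remark 3.4.** No estimator adapts to σ and to all $k$ at once. Suppose that $\hat\theta$ has finite maximal normalized risk $C_n$ over $\mathcal M_{n-1}$. Take $\sigma=1$ and draw the means $\theta+\mu_i$ independently from $\mathcal N(0,s^2)$, with θ their minimum. Then $\mathbb E|\hat\theta|\ge cs\sqrt{\log n}-C_n$, although the data form a clean $\mathcal N(0,1+s^2)$ sample. Letting $s\to\infty$ shows that the maximal normalized risk of $\hat\theta$ at $\mu=0$ is at least $c\sqrt{\log n}$.

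## Appendix A. Proofs of minimax lower bounds

### A.1 Two-point reduction

**Lemma A.1.** *Let $\eta\in(0,1/2]$, and define β by $\beta/(1-\beta)=(1-\eta)r$. Let $(\theta_j,\sigma_j,G_j)\in\mathcal P_\beta$, $j=0,1$, have marginals at $\chi^2$-divergence at most $v^2/n$, in one order or the other. Let ϑ denote θ or σ. Then every estimator satisfies*
$$\max_j\sup_{\mu\in\mathcal M_k}\mathbb E_{\theta_j,\mu,\sigma_j}|\hat\vartheta-\vartheta_j|\ge\frac{|\vartheta_0-\vartheta_1|}2\Big(1-v-\frac{4n}{\eta^2k(n-k)}\Big).$$

*Proof.* We may assume that $v\le1$ and that $\hat\vartheta$ lies between $\vartheta_0$ and $\vartheta_1$. Draw the means independently from $G_j$. The two laws of $Y$ are at total variation distance at most $\frac12(e^{v^2}-1)^{1/2}\le v$. So the two Bayes risks sum to at least $|\vartheta_0-\vartheta_1|(1-v)$.

The number of contaminations is dominated by a binomial $(n,\beta)$ variable. We have $k-n\beta\ge\eta k(n-k)/n$ and $n\beta(1-\beta)\le2k(n-k)/n$. By Chebyshev's inequality, $\mu\notin\mathcal M_k$ has probability at most $2n/(\eta^2k(n-k))$ under each prior. On that event the loss is at most $|\vartheta_0-\vartheta_1|$. ∎

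### A.2 Proof of Theorem 2.2

Fix $\eta\in(0,1/2]$, take β as in Lemma A.1, and put $t=(1-\eta)^4t_n$. Note that $(1-\eta)\epsilon\le\beta\le\epsilon$. Let ν be the standard exponential law. For finitely supported laws $Q_0,Q_1$ on $\mathbb R_+$, set
$$G_0=(1-\beta)\delta_{-t}+\beta\{(1-\eta)Q_0+\eta\nu\},\qquad G_1=(1-\beta)\delta_0+\beta\{(1-\eta)Q_1+\eta\nu\}.$$
Let $p_j=G_j*\phi$. Then $p_1\ge w:=(1-\beta)\phi+\eta\beta\,\nu*\phi$.

We show that, for large $n$, some choice of $Q_0,Q_1$ gives $\int(p_0-p_1)^2/w\le\eta^2/n$. Lemma A.1 then yields $\mathcal R\ge(1-\eta-o(1))t/2$, which proves the theorem. Suppose that no such choice exists along a subsequence.

**Step 1: duality.** The functions $p_0-p_1$ form a convex subset of $L^2(1/w)$. Projecting 0 on its closure gives a real function $h$ with $\int h^2w=1$ and $\int h(p_0-p_1)\ge\eta/\sqrt n$ for all $Q_0,Q_1$.

Let $f(z)=\int h(s)\phi(s-z)\,ds$. This function is entire. By the Cauchy–Schwarz inequality,
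$$|f(z)|^2\le e^{y^2}\int\frac{\phi(s-x)^2}{w(s)}\,ds.$$
Recall that $\int\phi(s-x)^2/\phi(s-v)\,ds=e^{(x-v)^2}$. For $x\ge0$ we also have $\nu*\phi(s)\ge e^{-x-1}\int_x^{x+1}\phi(s-v)\,dv$. Using the first term of $w$, and then the second with Jensen's inequality, we obtain
$$|f(z)|^2\le e^{L+|z|^2}\quad(z\in\mathbb C),\qquad |f(z)|^2\le\frac{e^{2+x+y^2}}{\eta\beta}\quad(x\ge0).\tag{A.1}$$

Let $2\Omega$ be the oscillation of $f$ on $\mathbb R_+$. Taking point masses for $Q_0$ and $Q_1$ shows that Ω is finite and that
$$(1-\beta)\{f(-t)-f(0)\}\ge2(1-\eta)\beta\,\Omega',\qquad \Omega':=\Omega+\frac{\eta}{2(1-\eta)\beta\sqrt n}.$$
Subtract from $f$ the midpoint of its range on $\mathbb R_+$, and divide by $\Omega'$. The resulting function $F$ satisfies $|F|\le1$ on $\mathbb R_+$ and
$$F(-t)-F(0)\ge2(1-\eta)^2r.\tag{A.2}$$

**Step 2: growth of $F$.** We have $|F(z)|\le1+(|f(z)|+|f(0)|)/\Omega'$ and $1/\Omega'\le2e^{A/2}/\eta$. Since $e^A/\epsilon=e^B$, (A.1) gives
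$$\log|F(z)e^{-z/2}|\le\psi_{A,B}(z)+\tfrac12|z|\mathbf 1_{x<0}+\tfrac L2+C_\eta.$$
Now $\psi_{A,B}\ge A/2$ everywhere, and $\psi_{A,B}(z)\ge\sqrt A|z|$ for $x<0$. So the right-hand side is at most $(1+\gamma_n)\psi_{A,B}(z)$, where $\gamma_n\to0$ does not depend on $z$. The left-hand side is subharmonic, and nonpositive on $\mathbb R_+$. After replacing $z$ by $\sqrt Az$ and dividing by $(1+\gamma_n)A$, it belongs to $\mathcal U_{b_n}$. Lemma C.2 gives, uniformly on any disc of radius $o(\sqrt A)$ centred at 0,
$$\log|F(z)|\le(1+o(1))K|\operatorname{Im}\sqrt z|+|z|/2.\tag{A.3}$$

**Step 3: contradiction.** Note that $K\sqrt t=2(1-\eta)^2\alpha$. Pass to a subsequence on which α tends to infinity or stays bounded.

If $\alpha\to\infty$, then $t=o(\alpha)$ and $r\sim e^{2\alpha}/4$. So (A.3) gives $|F(-t)|=o(r)$, contrary to (A.2).

If α stays bounded, use Montel's theorem. Along a further subsequence, $F(\zeta/K^2)$ converges locally uniformly to an entire function $F_\infty(\zeta)$ with $|F_\infty(s^2)|\le e^{|\operatorname{Im}s|}$. By Bernstein's inequality applied to $s\mapsto F_\infty(s^2)$, the $j$-th Taylor coefficient of $F_\infty$ has modulus at most $1/(2j)!$. Hence
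$$|F_\infty(-\zeta)-F_\infty(0)|\le\cosh\sqrt\zeta-1\qquad(\zeta>0).$$
The difference quotients at 0 also converge locally uniformly. Therefore, whether or not $\alpha\to0$,
$$F(-t)-F(0)\le(2+o(1))\sinh^2\big((1-\eta)^2\alpha\big)\le(2+o(1))(1-\eta)^4r.$$
This again contradicts (A.2). ∎

### A.3 Proof of Theorem 3.1

**Lemma A.2.** *There is a numerical constant $c\in(0,1/4]$ with the following property. Let $\beta\in(0,1)$, $\ell=\ell(\beta)$ and $\tau=c(\ell+\ell^3)$, and let $m\ge\ell$ be an integer. There are laws $G_0,G_1$ on $I=[0,m^2]$, each with mass at least $1-\beta$ at 0, such that $G_0$ and $G_1*\mathcal N(0,\tau)$ have the same first $m$ moments.*

*Proof.* Write $Hp(x)=\mathbb Ep(x+\sqrt\tau Z)$. If the lemma fails, the two compact convex sets of moment vectors can be strictly separated. This gives a nonconstant real polynomial $p$ of degree at most $m$ such that
$$(1-\beta)p(0)+\beta\min_Ip>(1-\beta)Hp(0)+\beta\max_IHp.$$
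Normalize $p$ so that $\min_Ip=0$ and $\max_Ip=1$. Then
$$\beta\max_IHp<(1-\beta)\{p(0)-Hp(0)\}.\tag{A.4}$$
By (C.2), $|p(z)|\le\exp(2\sqrt{\operatorname{dist}(z,I)})$.

*Case $\ell\le5$.* For small $c$ we have $\tau\le1$. Cauchy's estimate for $p''$ and Taylor's formula give $\sup_I|Hp-p|\le C\tau$. Then (A.4) implies $\beta<C\tau$. This is false for small $c$, because $\ell+\ell^3\lesssim\beta$ in this range.

*Case $\ell>5$.* Put $t=\ell^2/144$ and $J=[t,m^2-t]$, so that $|J|\ge m^2/2$. Take $c$ so small that $t^2/(4\tau)\ge\ell$ and $6\tau^{1/3}\le\ell/4$. By (A.4) and (C.1),
$$\max_IHp\le5e^{-\ell+2\tau^{1/3}}.$$
For $x\in J$, the positivity of $p$ on $I$ and (C.1) give
$$Hp(x)\ge-e^{2\tau^{1/3}}\,\mathbb E\big[e^{Z^2/4}\mathbf 1_{\sqrt\tau|Z|>t}\big]\ge-\sqrt2\,e^{2\tau^{1/3}-t^2/(4\tau)}.$$
Thus $\sup_J|Hp|\le5e^{-\ell+2\tau^{1/3}}$.

Finally, $p(x)=\mathbb E\,Hp(x+i\sqrt\tau Z)$. For $x\in I$, the argument of $Hp$ is within $t+\sqrt\tau|Z|$ of $J$. Applying (C.2) on $J$ and then (C.1),
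$$1=\max_Ip\le\sup_J|Hp|\cdot e^{3\sqrt t}\,\mathbb Ee^{3\tau^{1/4}|Z|^{1/2}}\le10e^{-3\ell/4+6\tau^{1/3}}\le10e^{-\ell/2}<1.$$
This is a contradiction. ∎

We turn to the theorem. The bound $\mathcal R_\sigma\gtrsim n^{-1/2}$ is the classical one for $\mu=0$, and $\mathcal R_\sigma$ is nondecreasing in $k$. We may therefore assume $\min(k,n-k)\ge64$.

Take β as in Lemma A.1 with $\eta=1/2$. Then $\ell=\ell(\beta)\in[L/2,L]$. Since $L\lesssim\Lambda$, we can put $m=\lceil C_1\Lambda\rceil\ge\max(\ell,2)$, with $C_1$ a large numerical constant.

Rescale the laws of Lemma A.2 by the factor $m^{-3/2}/4$. They are now supported on $[0,\sqrt m/4]$, and τ becomes
$$\tau_0=\frac{c(\ell+\ell^3)}{16m^3}\le\frac\beta{16}.$$
Let $\Delta_j$ be the difference between the $j$-th moments of $G_0$ and $G_1*\mathcal N(0,\tau_0)$. It vanishes for $j\le m$. For $j>m$, using $\mathbb E|Z|^j\le j^{j/2}$,
$$|\Delta_j|\le\mathbb E|\sqrt{\tau_0}Z|^j+2\beta\,\mathbb E\big(\sqrt m/4+\sqrt{\tau_0}|Z|\big)^j\le3\beta(j/4)^{j/2}.$$

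Let $p_0,p_1$ be the marginal densities of $(0,1,G_0)$ and $(0,\sqrt{1+\tau_0},G_1)$. We have $p_0\ge e^{-\ell}\phi$. The identity $\int\phi(s-x)\phi(s-x')/\phi(s)\,ds=e^{xx'}$ gives
$$n\int\frac{(p_1-p_0)^2}{p_0}\le ne^\ell\sum_{j>m}\frac{\Delta_j^2}{j!}\le Ce^{L+\Lambda}(e/4)^m\le\frac1{100}$$
for $C_1$ large. Lemma A.1 yields $\mathcal R_\sigma\gtrsim\tau_0\gtrsim(L+L^3)/\Lambda^3$. Both priors have $\theta=0$. ∎

## Appendix B. Proofs of upper bounds

### B.1 Proof of Proposition 3.2

By symmetry and scaling, assume $\sigma_0\le\sigma_1=1$. Let $X_j\sim G_j$ be independent of $Z$, and put
$$\Delta=m^{3/2}(\theta_1-\theta_0),\qquad \tau=m^3(1-\sigma_0^2)\le m^3,$$
$$U=m^{3/2}(X_0-\theta_0),\qquad W=m^{3/2}(X_1-\theta_1),\qquad V=\Delta+W+\sqrt\tau Z.$$
The variables $U$ and $W$ are nonnegative, and each vanishes with probability at least $e^{-\ell}$. It suffices to prove
$$|\Delta|\lesssim\ell+\ell^2,\qquad \tau\lesssim\ell+\ell^3.\tag{B.1}$$
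Indeed, for $C_0$ large, the second bound forces $\sigma_0^2\ge1/2$.

**Step 1: test functions.** Let $S(x)=\frac2\pi\int_0^x(\sin s/s)^2ds$. This function is entire of exponential type 2. On $\mathbb R$ it is odd and increasing, with values in $(-1,1)$. For $x\ge0$ it satisfies $\frac12(x\wedge1)\le S(x)\le x$.

Let $p$ be a real polynomial of degree at most $m$ with $|p|\le1$ on $[0,1]$, and put $\varphi(x)=p(S(x/m^2))$. We claim that, for $a\in\mathbb R$ and $\lambda\in(0,1]$,
$$\big|\mathbb E\varphi(\lambda^2(U-a))-\mathbb E\varphi(\lambda^2(V-a))\big|\le\beta.\tag{B.2}$$

To see this, let $\chi(x)=\varphi(\lambda^2(m^{3/2}(x-\theta_0)-a))$. It is bounded on $\mathbb R$ and has exponential type at most $2\sqrt m$. On $[-1,1]$, the polynomial $p$ has at most $m$ monotone pieces and $|p|\le T_m(3)\le6^m$. So $\|\chi'\|_1\le2m\,6^m\le12^m$. By Bernstein's inequality in $L^\infty$ and $L^1$, the series
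$$h=\sum_{j\ge0}\frac{(-\sigma_0^2/2)^j}{j!}\chi^{(2j)}$$
converges uniformly and satisfies
$$\mathbb Eh(x+\sigma_0Z)=\chi(x),\qquad \|h'\|_1\le e^{2m}12^m\le e^{5m}.$$
The left side of (B.2) is the absolute difference of the integrals of $h$ under the two marginals. Integration by parts bounds it by $\|h'\|_1\beta e^{-5m}\le\beta$.

With $q=m/2$, we apply (B.2) to $\varphi_0$, $\varphi_1$ and $\varphi_1^2$, where
$$\varphi_0(x)=T_q\big(1-2S(x/m^2)\big)^2,\qquad \varphi_1(x)=\tfrac12\big\{1-T_q\big(1-2S(x/m^2)\big)\big\}.$$
Both map $\mathbb R_+$ into $[0,1]$, and $\varphi_0\ge0$ on $\mathbb R$. For $s\in[0,1]$ we have $T_q(1+2s)=\cosh(m\operatorname{arsinh}\sqrt s)$ and $0.88\sqrt s\le\operatorname{arsinh}\sqrt s\le\sqrt s$. Hence, for $t\ge0$,
$$\tfrac14e^{\sqrt t\wedge m}\le\varphi_0(-t)\le e^{2\sqrt t},\qquad |\varphi_1(-t)|\le e^{\sqrt t}.\tag{B.3}$$
Also $\varphi_1(0)=0$ and $\varphi_1'(0)=1/(2\pi)$. The function $\varphi_1$ is bounded on the complex disc of radius 2, uniformly in $m$. Cauchy's estimates for $|x|\le1$, and (B.3) for $|x|>1$, give
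$$|\varphi_1(x)-x/(2\pi)|\le Cx^2e^{\sqrt{|x|}}\qquad(x\in\mathbb R).\tag{B.4}$$

**Step 2: bounding τ in terms of Δ.** Put $\bar\ell=\ell+3$. For $C_0$ large, $m>2\bar\ell$. By (B.2), $\mathbb E\varphi_0(V)\le2$. Restricting to $\{W=0\}$ and using (B.3),
$$\mathbb P(\Delta+\sqrt\tau Z\le-t)\le8e^{\ell-\sqrt t}<\tfrac12e^{-\sqrt t/2}\qquad(4\bar\ell^2\le t\le m^2).$$
Taking $t=4\bar\ell^2$ shows that $\Delta>-4\bar\ell^2$. Let $t_1=\max(4\bar\ell^2,\Delta)$. We claim that
$$\tau\le16\,t_1^{3/2}.\tag{B.5}$$
This is clear if $\tau=0$ or $t_1>m^2$. Otherwise take $t=t_1$ and use $\mathbb P(Z\ge x)\ge e^{-x^2}/4$ for $x\ge0$. This gives $4t_1^2/\tau\ge\sqrt{t_1}/2-\log2\ge\sqrt{t_1}/4$, which is (B.5).

**Step 3: bounding Δ.** Suppose $\Delta>4\bar\ell^2$. Apply (B.2) to $\varphi_0$ with $a=\Delta$ and $\lambda=12^{-3}$. By (B.3) and (C.1),
$$\tfrac14e^{-\ell}e^{(\lambda\sqrt\Delta)\wedge m}\le1+\mathbb Ee^{2\lambda\tau^{1/4}|Z|^{1/2}}\le1+\sqrt2\,e^{2\lambda^{4/3}\tau^{1/3}}.$$
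By (B.5), $\tau^{1/3}\le(3\sqrt\Delta)\wedge m$. The last exponent is therefore at most $\frac12((\lambda\sqrt\Delta)\wedge m)$. It follows that $(\lambda\sqrt\Delta)\wedge m\le2\bar\ell<m$, so $\sqrt\Delta\le2\bar\ell/\lambda$.

In all cases, $|\Delta|\lesssim\bar\ell^2$ and $\tau\lesssim\bar\ell^3$. This proves (B.1) when $\beta\ge1/2$.

**Step 4: the case $\beta<1/2$.** We now know that $|\Delta|+\tau\lesssim1$. Put $X=\Delta+\sqrt\tau Z$. By (B.4), there is a numerical $\lambda\in(0,1]$ such that $|\varphi_1(\lambda^2X)|\ge\lambda^2|X|/(4\pi)$ on $\{|Z|\le2\}$. Since $\mathbb E\varphi_1^2(\lambda^2U)\le\beta$, inequality (B.2) gives
$$\Delta^2+\tau\lesssim\mathbb E[X^2\mathbf 1_{|Z|\le2}]\lesssim\mathbb E\varphi_1^2(\lambda^2V)\le2\beta.$$
Likewise $|\mathbb E\varphi_1(V)|\le2\beta$. Because $|\varphi_1(X+W)|\le e^{\sqrt{|X|}}$, the event $\{W>0\}$ contributes $O(\beta)$ to this expectation. So $|\mathbb E\varphi_1(X)|\lesssim\beta$. Then (B.4) gives $|\Delta|\lesssim\beta+\Delta^2+\tau\lesssim\beta$. As $\beta\le\ell$, (B.1) follows. ∎

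### B.2 Proof of Theorem 3.3

Let $G=\frac1n\sum_i\delta_{\theta+\mu_i}$ and $\Xi=\sqrt n\|F_n-F_{\sigma,G}\|_\infty$. Symmetrization and Doob's inequality give $\mathbb E\Xi\le4$. McDiarmid's inequality then gives
$$\mathbb P(\Xi>4+x)\le e^{-2x^2}\qquad(x\ge0).\tag{B.6}$$

Put $\beta_*=\epsilon\vee n^{-1/2}$, $r_*=\beta_*/(1-\beta_*)$ and $J_*=\log(\sqrt n\,r_*)\ge0$. The true triple lies in $\mathcal P_{\beta_*}$. Comparing its criterion with that of the estimator, we get
$$\frac{\tilde\beta}{1-\tilde\beta}\le r_*e^{\Xi+1},\qquad \sqrt n\,\|F_{\tilde\sigma,\tilde G}-F_{\sigma,G}\|_\infty\le2\Xi+J_*+1.$$

Let $C_1\ge1$ be a large constant. Put $J=J_*+\Xi+C_1$, define β by $\beta/(1-\beta)=e^J/\sqrt n$, and let $\ell=\ell(\beta)$. Both the true and the fitted triple lie in $\mathcal P_\beta$. Their marginals are at Kolmogorov distance at most
$$2J/\sqrt n=2Je^{\ell-J}\beta.$$

Work on the event $\mathcal A=\{\Xi+C_1\le c_0\log n\}$. There $\beta/(1-\beta)\le n^{2c_0}$. Either $\beta\le1/2$ or $J\ge\frac12\log n$, and in both cases $\ell\le1+4c_0J$.

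Let $m$ be the largest even integer not exceeding $J/10$. If $c_0$ is small and $C_1$ is large, then
$$m\ge C_0(1+\ell),\qquad 2Je^{\ell-J}\le e^{-5m},\qquad m\gtrsim\Lambda.$$
By concavity, $\ell\le e^{\Xi+C_1}\log(1+r_*)\lesssim e^\Xi(L+n^{-1/2})$. Proposition 3.2 therefore gives, on $\mathcal A$,
$$|\tilde\theta-\theta|\lesssim\sigma e^{2\Xi}\rho_\theta,\qquad |\tilde\sigma-\sigma|\lesssim\sigma e^{3\Xi}\rho_\sigma.$$
By (B.6), $\mathbb Ee^{6\Xi}\lesssim1$.

It remains to account for the truncation. Let $\xi^*=\max_i|\xi_i|$. At least two observations are clean, so $|Y_{(1)}-\theta|\le\sigma\xi^*$ and $D\le2\sigma\xi^*$. Put $\mathcal B=\{\xi^*\le n\}$ and $\mathcal C=\{D\ge\sigma n^{-6}\}$. A union bound over pairs of observations gives $\mathbb P(\mathcal C^c)\le n^{-4}$.

- On $\mathcal A\cap\mathcal B\cap\mathcal C$, the true parameters lie in the truncation intervals. Truncation does not increase the errors.
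- On $\mathcal B\setminus\mathcal C$, both errors are at most $2n\sigma$. This adds $O(\sigma^2n^{-2})$ to the mean squared errors.
- On $(\mathcal A\cap\mathcal B)^c$, both errors are at most $3n^7\sigma(1+\xi^*)$. By (B.6), the probability of this event decays faster than any power of $n$. By the Cauchy–Schwarz inequality, its contribution is $O(\sigma^2/n)$.

Since $\rho_\theta,\rho_\sigma\ge n^{-1/2}$, the theorem follows. ∎

### B.3 Proof of Proposition 2.3

Take $u_b$ and Ψ from Lemma C.2, and write $\psi=\psi_{1,b}$. Fix a small $\gamma>0$ and let $\nu\to\infty$. In this proof, constants may depend on $b$ and γ.

The weight $\omega=u_b+2\gamma y^2$ is subharmonic, and $\omega\le(1+4\gamma)\psi$. Since Ψ is odd, the function
$$E(z)=\cos\big(\nu\Psi(\sqrt z)\big)e^{-\gamma\nu z^2}$$
is holomorphic on $|z|<1/9$. It satisfies $|E|\le\exp(\nu\omega-\gamma\nu|z|^2)$.

Let χ be a smooth radial function with values in $[0,1]$, equal to 1 on $|z|\le1/20$ and to 0 on $|z|\ge1/10$. Hörmander's theorem (Section C.1) gives $v$ with $\bar\partial v=E\bar\partial\chi$ and
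$$\int\frac{|v|^2e^{-2\nu\omega}}{(1+|z|^2)^2}\le\int|E\bar\partial\chi|^2e^{-2\nu\omega}\le Ce^{-c\nu}.$$
Replacing $v(z)$ by $\frac12(v(z)+\overline{v(\bar z)})$ preserves both properties. Then $H=\chi E-v$ is entire and real on $\mathbb R$.

We convert the integral bound into pointwise bounds by the mean value inequality on discs of radius $\nu^{-2}$. The function $\sqrt{2\psi}$ is 1-Lipschitz and at least 1. So, for large ν,
$$|H(z)|\le C\nu^2(1+|z|^2)e^{(1+5\gamma)\nu\psi(z)}\qquad(z\in\mathbb C).\tag{B.7}$$
If such a disc is centred on $\mathbb R_+$, then $\nu\omega\le C$ on it, because $u_b\le2b\sqrt d$ there. Also, $v$ is holomorphic on $|z|<1/20$. Hence
$$|H(x)|\le C(1+x^2)e^{-c\nu}\ \ (x\ge\tfrac1{40}),\qquad |v(x)|+|v'(x)|\le Ce^{-c\nu}\ \ (0\le x\le\tfrac1{40}).\tag{B.8}$$

In particular $H(0)=1+O(e^{-c\nu})$. Uniformly on $[0,\nu^{-3}]$, we have $H(x)=1+o(1)$ and $H'(x)=-(1+o(1))\nu^2\kappa(b)^2/2$. So $H$ is positive and decreasing on that interval. On $[\nu^{-3},1/40]$,
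$$|H|\le\exp(-\gamma\nu^{-5})+Ce^{-c\nu}\le H(0).$$

Put $g(z)=H(z)e^{-z^2}/H(0)$. The last two observations and (B.8) show that $|g|\le1$ on $\mathbb R_+$ for large ν. Moreover $g(0)=1$ and $-2g'(0)\sim\nu^2\kappa(b)^2$. Finally, $(1+|z|^2)|e^{-z^2}|\le e^{2y^2}\le e^{4\psi}$ and $\psi\ge1/2$. So (B.7) gives $\log(1+2|g|)\le(1+6\gamma)\nu\psi$ for large ν. Take $N=(1+6\gamma)\nu$, with γ small and then ν large. ∎

### B.4 Proof of Theorem 2.4

Put $R=3Mt=o(\sqrt A)$. The function $f$ is nonnegative on $\mathbb R$ and at most 1 on $\mathbb R_+$. Since $|T_q(w)|\le(1+2|w|)^q$ and $bA\le B$,
$$\log|f|\le(1-\eta)\psi_{A,B}\quad\text{on }\mathbb C.\tag{B.9}$$
By Lemma C.1, $\mathbb E\hat S(a)=\frac1n\sum_if(\theta+\mu_i-a)$.

**Step 1: expectations.** If $a\le\theta$, then $\mathbb E\hat S(a)\le1$.

The function $g$ does not depend on $n$, and $\operatorname{arcosh}g(-x)\sim\sqrt{-2g'(0)x}$ as $x\downarrow0$. So, for large $n$ and all $s\in[t,R]$,
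$$\operatorname{arcosh}\sqrt{f(-s)}\ge q(1-\eta)N\kappa(b)A^{-1/4}\sqrt s\ge\tfrac12(1-\eta)^4K\sqrt t=\frac\alpha{1-\eta}.$$
By convexity of sinh, $f(-s)\ge1+r/(1-\eta)^2\ge1+(1+2\eta)r$. At least $n-k$ observations are clean, so
$$\mathbb E\hat S(\theta+s)\ge(1-\epsilon)f(-s)\ge1+2\eta\epsilon\qquad(t\le s\le R).$$

**Step 2: variances.** If $x\ge-R$, then $d(x+w)\le|w|+R$. Lemma C.1 and (B.9) give, for large $n$,
$$\mathbb Eh(x+Z)^2\le\frac{e^{(1-\eta)B}}\pi\int_{\mathbb C} e^{(1-\eta)(|w|+R)^2-|w|^2}\le C_\eta e^{(1-\eta)B+C_\eta R^2}\le e^{B-\eta A/2}.$$
If $|x|\le R$, the other term of the obstacle gives the same bound with $A$ in place of $B$. Hence, for $|a-\theta|\le R$,
$$\operatorname{Var}\hat S(a)\le\frac{ne^A+ke^B}{n^2}\,e^{-\eta A/2}=2\epsilon^2e^{-\eta A/2}.$$

**Step 3: risk.** Let $\mathcal E$ be the event on which $|\hat\theta_{\rm ad}-\theta|\le Mt$ and $|\hat S(a)-\mathbb E\hat S(a)|<\eta\epsilon$ for all $a\in\eta t\mathbb Z\cap[\theta-R,\theta+R]$. The number of these grid points is bounded in $n$. Theorem 3.3 gives $\mathbb E(\hat\theta_{\rm ad}-\theta)^2\le Ct^2$. By Chebyshev's inequality, $\mathbb P(\mathcal E^c)\le C/M^2+o(1)$, uniformly in θ and μ.

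On $\mathcal E$, no $a\le\theta$ is selected, while the first grid point in $[\theta+t,\infty)$ meets both selection conditions. So $\theta<\hat a\le\theta+(1+\eta)t$, and $|\hat\theta-\theta|\le(\frac12+\eta)t$.

On $\mathcal E^c$, we have $|\hat\theta-\theta|\le|\hat\theta_{\rm ad}-\theta|+3Mt$. By the Cauchy–Schwarz inequality, this event contributes at most $(C/M+o(1))t$ to the risk. ∎

## Appendix C. Auxiliary results

### C.1 Classical inequalities

Young's inequality gives $2s|Z|^{1/2}\le Z^2/4+2s^{4/3}$ for $s\ge0$. Hence
$$\mathbb Ee^{2s|Z|^{1/2}}\le e^{2s^{4/3}}\,\mathbb Ee^{Z^2/4}=\sqrt2\,e^{2s^{4/3}}.\tag{C.1}$$

Let $p$ be a polynomial of degree at most $m$. The Bernstein–Walsh lemma [13] states that $|p(\cos w)|\le e^{m|\operatorname{Im}w|}\sup_{[-1,1]}|p|$. Also $\operatorname{dist}(\cos w,[-1,1])\ge\cosh(\operatorname{Im}w)-1\ge(\operatorname{Im}w)^2/2$. So, for any interval $J$,
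$$|p(z)|\le\exp\Big(2m\sqrt{\operatorname{dist}(z,J)/|J|}\Big)\sup_J|p|.\tag{C.2}$$

*Bernstein's inequality* [2, Chapter 11]. If χ is entire of exponential type at most $s$, then $\|\chi'\|_p\le s\|\chi\|_p$ on $\mathbb R$, for $1\le p\le\infty$.

*Hörmander's theorem* [8, Theorem 4.4.2]. Let φ be subharmonic on $\mathbb C$ and let $\int|w|^2e^{-\varphi}<\infty$. Then $\bar\partial v=w$ has a solution with $\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|w|^2e^{-\varphi}$.

The next lemma is a form of Bargmann's isometry [1].

**Lemma C.1.** *Let $f$ be entire and real on $\mathbb R$, with $|f(z)|\le C_fe^{(1-\eta)|z|^2/2}$ for some $\eta>0$. Then $h(s)=\mathbb Ef(s+iZ)$ is real, and for all $x\in\mathbb R$,*
$$\mathbb Eh(x+Z)=f(x),\qquad \mathbb Eh(x+Z)^2=\frac1\pi\int_{\mathbb C}|f(x+w)|^2e^{-|w|^2}.$$

*Proof.* By Cauchy's estimates, the Taylor series of $f$ at $x$ can be integrated term by term. So $h(x+s)=\sum_jf^{(j)}(x)H_j(s)/j!$, where $H_j(s)=\mathbb E(s+iZ)^j$ is the Hermite polynomial. Both $\mathbb EH_j(Z)H_l(Z)$ and $\pi^{-1}\int w^j\bar w^le^{-|w|^2}$ equal $j!\,\mathbf 1_{j=l}$. The two identities follow. ∎

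### C.2 The extremal subharmonic function

The facts of potential theory used below can be found in [13].

**Lemma C.2.** *The set $\mathcal U_b$ has a largest element $u_b$. It is nonnegative, satisfies $u_b(\bar z)=u_b(z)$, and $u_b(z)\le2b\sqrt{d(z)}$ when $d(z)<1$. There is an odd holomorphic function Ψ on $|s|<1/3$, real on the real axis, such that*
$$u_b(s^2)=|\operatorname{Im}\Psi(s)|,\qquad \Psi'(0)=\kappa(b).$$
*Uniformly in $b\ge1$, $u_b(z)=(\kappa(b)+O(|z|))\,|\operatorname{Im}\sqrt z|$ as $z\to0$.*

*Proof.* Let $u\in\mathcal U_b$ and $x_0\ge0$. On the upper unit half-disc, $s\mapsto u(x_0+s^2)$ is subharmonic and at most $b$. It is nonpositive on the diameter. The harmonic measure of the arc, seen from $s$, is at most $4|s|/\pi$. Hence
$$u(z)\le\tfrac4\pi\,b\,|z-x_0|^{1/2}\qquad(|z-x_0|<1).$$
For $x_0=0$ the factor $b$ can be dropped, since $\psi_{1,b}\le1$ on the unit disc.

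Let $u_b$ be the upper semicontinuous regularization of $\sup\{u:u\in\mathcal U_b\}$. It is subharmonic, lies below the continuous function $\psi_{1,b}$, and obeys the bounds just proved. So it belongs to $\mathcal U_b$. It is nonnegative because $0\in\mathcal U_b$, and symmetric because $\mathcal U_b$ is.

On $|z|<1/9$ we have $u_b\le4/(3\pi)<1/2\le\psi_{1,b}$. A Poisson modification of $u_b$ in a small disc of $\{|z|<1/9\}\setminus\mathbb R_+$ therefore stays in $\mathcal U_b$. By maximality, $u_b$ is harmonic in this slit disc.

Thus $u_b(s^2)$ is harmonic on the upper half-disc of radius $1/3$ and vanishes continuously on its diameter. By Schwarz reflection it equals $\operatorname{Im}\Psi$, where Ψ has real Taylor coefficients and $\Psi(0)=0$. The symmetry of $u_b$ makes Ψ odd. Taking $s=i\sqrt t$ shows that $\Psi'(0)=\kappa(b)$.

Since $|\operatorname{Im}\Psi|\le1/2$, the $j$-th Taylor coefficient of Ψ is $O(3^j)$, uniformly in $b$. The last assertion follows from $|\operatorname{Im}s^j|\le j|s|^{j-1}|\operatorname{Im}s|$. ∎

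### C.3 Proof of Proposition 2.1

The sets $\mathcal U_b$ increase with $b$. If $\lambda\ge1$ and $u\in\mathcal U_{\lambda b}$, then $u(\sqrt\lambda z)/\lambda$ belongs to $\mathcal U_b$. So $\kappa(b)\le\kappa(\lambda b)\le\lambda^{3/4}\kappa(b)$, which proves monotonicity and continuity.

**Upper bound.** Let $a^2=4/(3\pi)$ with $a>0$. On the strip $0\le\operatorname{Im}w\le\pi/4$, put
$$z(w)=a\,\frac{\sinh^2w}{\cosh w},\qquad U(w)=a^2\operatorname{Im}\Big(\frac{3w}2+\frac{\sinh2w}4\Big).$$
For real $w$, we have $z(w)\in\mathbb R_+$ and $U(w)=0$. For $w=s+i\pi/4$, we have $|z(w)|^2=\frac{a^2}2\cosh2s$ and $U(w)=\frac12(1+|z(w)|^2)$.

So the subharmonic function $u_b(z(w))-U(w)$ is nonpositive on the boundary of the strip. It is $O(e^{2|\operatorname{Re}w|})$, below the critical growth $e^{4|\operatorname{Re}w|}$. By the Phragmén–Lindelöf principle, it is nonpositive throughout. As $s\downarrow0$, $z(is)\sim-as^2$ and $U(is)\sim2a^2s$. Hence $\kappa(b)^2\le4a^3=32/(3\pi)^{3/2}$.

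**Lower bound.** On the half-strip $\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<\pi/2\}$, put
$$z(w)=\tfrac2\pi(w\coth w-1).$$
This maps the bottom side injectively onto $\mathbb R_+$ and the left side injectively onto $[-2/\pi,0]$. It maps the top side injectively onto the curve
$$\Gamma:\quad x=\tfrac2\pi(y\operatorname{artanh}y-1),\qquad 0\le y<1,$$
with $y=\tanh(\operatorname{Re}w)$. Also $z(w)-\frac2\pi(w-1)\to0$ at infinity. By the argument principle, $z$ is a conformal map onto the part $\mathcal O$ of $\{0<y<1\}$ to the right of Γ.

Define $u$ on the closure of $\mathcal O$ by
$$u(z(w))=\tfrac1\pi\operatorname{Im}\big(w\coth^2w+w-\coth w\big).$$
The derivative of the bracket is $\pi z'(w)\coth w$. Hence
$$u_x=\operatorname{Im}\coth w\le0,\qquad u_y=\operatorname{Re}\coth w\ge0.$$
On Γ, we get $u=(1+y^2)/2$ and $\nabla u=(0,y)$. On $(-2/\pi,0)$ we get $u_y=0$, and on $\mathbb R_+$ we get $u=0$.

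Extend $u$ by $(1+y^2)/2$ to the rest of the upper half-plane, and then by $u(\bar z)=u(z)$. Off $\mathbb R_+$, the extension is $C^1$ and piecewise smooth with nonnegative Laplacian. By the signs of $u_x$ and $u_y$, it is nonnegative. As it vanishes on $\mathbb R_+$, it is subharmonic on $\mathbb C$. Since $u_x\le0$, we also have $u\le(1+y^2)/2\le\psi_{1,1}$. Thus $u\in\mathcal U_1$.

As $s\downarrow0$, $z(is)\sim-2s^2/(3\pi)$ and $u(z(is))\sim4s/(3\pi)$. Hence $\kappa(1)^2\ge8/(3\pi)$. ∎
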